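\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\d{\mathrm d}
\def\e{\mathrm e}
\def\i{\mathrm i}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\noi}{\noindent}
\newcommand{\limd}{\stackrel{\rm d}{\longrightarrow}}
\newcommand{\limfdd}{\stackrel{\rm fdd}{\longrightarrow}}
\newcommand{\DD}{\stackrel{D[0,1]}{\longrightarrow}}

\begin{document}

\title{Invariance Principles for Tempered Linear Processes\\ via Random Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the invariance principles of Sabzikar and Surgailis for weakly, moderately and strongly tempered linear processes. An exponentially tempered filter is the average of its truncations at an exponential random time. This identity gives the limit of the rescaled kernel and one self-similar majorant for it, in all three regimes. The majorant yields both finite-dimensional convergence and tightness. For negative memory parameter, the strongly tempered part of the original theorem is false as stated. We find the exact range of parameters in which it holds, and prove it in that range.
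\end{abstract}

{\small \noi {\it Keywords:} invariance principle; tempered linear process; tempered fractional stable/Brownian motion; random truncation; negative memory}

\section{Introduction}

This paper is concerned with the partial sums
\begin{equation}\label{TL}
S_N(t):=\sum_{n=1}^{[Nt]}X_{d,\lambda_N}(n),\quad t\in[0,1],\qquad
X_{d,\lambda}(n):=\sum_{k=0}^\infty \e^{-\lambda k}b_d(k)\zeta(n-k),
\end{equation}
where the i.i.d.\ innovations $\zeta(j)$ are attracted to an $\alpha$-stable law, $1<\alpha\le2$. The memory parameter $d$ is real, $d\ne-1,-2,\dots$, and the coefficients satisfy
\begin{align}
&b_d(k)\sim k^{d-1}/\Gamma(d)\quad(k\to\infty),&& d\ne0,\label{b1}\\
&\textstyle\sum_{k\ge0}k^jb_d(k)=0\quad(0\le j\le[-d]),&& d<0,\label{b2}\\
&\textstyle\sum_{k\ge0}|b_d(k)|<\infty,\quad \sum_{k\ge0}b_d(k)=1,&& d=0.\label{b3}
\end{align}
Other nonzero constants in \eqref{b1} and \eqref{b3} only rescale $S_N$. The basic example is ARTFIMA$(0,d,\lambda,0)$, for which $\sum_kb_d(k)z^k=(1-z)^{-d}$. The tempering parameter satisfies
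\begin{equation}\label{lam}
0<\lambda_N\to0,\qquad N\lambda_N\to\lambda_*\in[0,\infty].
\end{equation}

For untempered processes the limit theory goes back to Davydov~\cite{Dav} and Astrauskas~\cite{Ast}. Sabzikar~\cite{Sab} obtained a Gaussian limit for ARTFIMA with $d>0$ and $\lambda_N=\lambda_*/N$. The general result is due to Sabzikar and Surgailis (\cite{SS}, Theorem~4.3). It identifies the limit of $S_N$ as a L\'evy process under {\it strong} tempering ($\lambda_*=\infty$), a linear fractional stable motion under {\it weak} tempering ($\lambda_*=0$), and a tempered fractional stable motion of second kind (TFSM~II) under {\it moderate} tempering ($0<\lambda_*<\infty$). Later, Paulauskas~\cite{Pau} studied filters truncated at a deterministic lag, treating nine combinations of regime and memory in turn. Yu~\cite{Yu} studied the tempered boundary filter $\ell(k)/k$, with $\ell$ slowly varying, through its cumulative sums and the scale $N\wedge\lambda_N^{-1}$.

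The only proof of the general theorem known to us is the one in \cite{SS}. It takes the three regimes separately and subdivides them by the sign of $d$. It uses a Tauberian theorem, two integral representations of the limit kernel, and the invariance principle for the untempered process, and it checks tightness in five cases.

Our proof starts from the identity $\e^{-\lambda k}=\PP(T/\lambda>k)$, where $T$ is a standard exponential variable. It expresses the cumulative sums of the tempered filter through those of $b_d$, which behave like $x^d/\Gamma(d+1)$ for every $d>-1$, whatever its sign. The three limits then come from one application of dominated convergence. The same identity bounds the kernel of $S_N(t)$ by a function of the form $Ct^\delta G(y/t)$, and tightness follows by scaling. No limit theorem for linear processes is used. We rely only on the classical limit theorem for i.i.d.\ sums, Rosenthal's inequality, and the standard tightness criterion in $D[0,1]$.

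One part of the theorem in \cite{SS} needs a correction. Under strong tempering it asserts that $N^{-1/\alpha}\lambda_N^dS_N$ converges for every $d$. Take ARTFIMA with $d=-3/2$, $\lambda_N=N^{-1/2}$ and standard normal innovations. Since $\zeta(N)$ enters $S_N(1)$ with coefficient $1$, the normalized sum is Gaussian with
\begin{equation}\label{counter}
{\rm Var}\big(N^{-1/2}\lambda_N^dS_N(1)\big)\ge N^{-1}\lambda_N^{-3}=N^{1/2}\to\infty .
\end{equation}
The functional statement under strong tempering also needs an extra condition when $d<0$. (The proof in \cite{SS} uses $\lambda_N^d\le C$ for $d<0$.) Theorem~\ref{main} below contains the weakly and moderately tempered parts as stated in \cite{SS}, and the strongly tempered part as stated for $d\ge0$. For $d<0$, Proposition~\ref{neg} gives necessary and sufficient conditions for both strongly tempered assertions. Thus each assertion of (\cite{SS}, Theorem~4.3) is proved for all parameters for which it is true.

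Section~\ref{sec2} writes the tempered filter and the kernel of TFSM~II as averages over a random truncation. Section~\ref{sec3} states the theorem, after two standard tools. Section~\ref{sec4} states the correction, and Section~\ref{sec5} proves both results.

We write $\limd$, $\limfdd$ and $\DD$ for convergence in distribution, of finite-dimensional distributions, and in $D[0,1]$ with the $J_1$-topology. Also $\|\xi\|_r:=(\E|\xi|^r)^{1/r}$ and $x_+^d:=x^d\1(x>0)$, including when $d=0$. The positive constants $C,c$ may change from line to line, but do not depend on $N$ or on the running variables. All estimates are for $N$ large enough.

\section{Tempered fractional stable motion and random truncation}\label{sec2}

Let $M_\alpha$ be an $\alpha$-stable L\'evy process on $\R$ with $\E\e^{\i uM_\alpha(1)}=\e^{-\psi(u)}$, where
$$
\psi(u)=c_\alpha|u|^\alpha\big(1-\i\beta\tan(\pi\alpha/2)\,{\rm sign}(u)\big),\qquad c_\alpha>0,\quad|\beta|\le1 .
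$$
For $g\in L^\alpha(\R)$, the integral $\int g\,\d M_\alpha$ has characteristic function $\exp\{-\int\psi(ug(y))\d y\}$, see (\cite{ST}, Ch.~3). Throughout, $H:=d+1/\alpha$.

\begin{defn}{\rm (\cite{SS2}) Let $\lambda>0$, $H>0$, or $\lambda=0$, $0<H<1$. TFSM~II is the process $Z^{I\!I}_{H,\alpha,\lambda}(t):=\int h_{H,\alpha,\lambda}(t;y)M_\alpha(\d y)$, where
$$
h_{H,\alpha,\lambda}(t;y):=(t-y)_+^d\e^{-\lambda(t-y)}-(-y)_+^d\e^{\lambda y}
+\lambda\int_0^t(s-y)_+^d\e^{-\lambda(s-y)}\d s .
$$}
\end{defn}

For $\lambda=0$ this is the linear fractional stable motion, which is a multiple of fractional Brownian motion when $\alpha=2$.

Let $\PP(T>x)=\e^{-x}$ for $x\ge0$, and put $T/0:=\infty$. For $x>0$ we have $\E(x\wedge T/\lambda)^d=x^d\e^{-\lambda x}+\lambda\int_0^xs^d\e^{-\lambda s}\d s$. Hence
\begin{equation}\label{hF}
h_{H,\alpha,\lambda}(t;y)=F_\lambda(t-y)-F_\lambda(-y),\qquad F_\lambda(x):=\E(x\wedge T/\lambda)_+^d .
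\end{equation}
The cumulative sums of the filter have the same form, because $\e^{-\lambda k}=\PP(k<T/\lambda)$:
\begin{equation}\label{mix}
A_\lambda(x):=\sum_{0\le k<x}\e^{-\lambda k}b_d(k)=\E A_0(x\wedge T/\lambda),\qquad x\in\R .
\end{equation}
This is Abel summation in probabilistic notation. With $x=\infty$ it is the usual route to Abelian theorems for Laplace transforms, cf.\ (\cite{Fel}, Ch.~XIII.5).

\section{Invariance principles}\label{sec3}

The class of innovations is that of \cite{SS}.

\begin{defn}{\rm A mean zero variable $\zeta$ belongs to $D(2)$ if $0<\sigma^2:=\E\zeta^2<\infty$. It belongs to $D(\alpha)$, $1<\alpha<2$, if $x^\alpha\PP(\zeta>x)$ and $x^\alpha\PP(\zeta\le-x)$ have finite limits as $x\to\infty$, not both zero.}
\end{defn}

For $\zeta\in D(\alpha)$, the characteristic function $\phi$ of $\zeta$ satisfies
\begin{equation}\label{cf}
\log\phi(u)=-\psi(u)+o(|u|^\alpha),\qquad u\to0,
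\end{equation}
with suitable $c_\alpha,\beta$, see (\cite{IL}, \S2.6). This is the classical limit theorem $N^{-1/\alpha}\sum_{j=1}^{[Nt]}\zeta(j)\limfdd M_\alpha(t)$, and it fixes $M_\alpha$ from now on. In particular $M_2=\sigma B$, with $B$ a standard Brownian motion. Rosenthal's inequality~\cite{Ros} states that for independent centered $\xi_j$ and $r\ge2$,
\begin{equation}\label{ros}
\textstyle\big\|\sum_j\xi_j\big\|_r\le C_r\big(\sum_j\E\xi_j^2\big)^{1/2}+C_r\big(\sum_j\E|\xi_j|^r\big)^{1/r}.
\end{equation}

The next two propositions are standard, and we prove them for completeness. The first is a version of the weighted sums method of \cite{Ast}, \cite{KM}, which \cite{SS} also follows. The second is Kolmogorov's chaining argument.

\begin{prop}\label{sums}
Let $\zeta(j)\in D(\alpha)$ be i.i.d.

\smallskip
\noi (a) Let $g_N\in L^1(\R)$ be constant on each interval $[j/N,(j+1)/N)$. If $g_N\to g$ and $|g_N|\le\bar g$ a.e., where $\bar g\in L^\alpha(\R)$, then $N^{-1/\alpha}\sum_jg_N(j/N)\zeta(j+1)\limd\int g\,\d M_\alpha$.

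\smallskip
\noi (b) Let $1\le r<\alpha$, or let $\alpha=2\le r$ and $\E|\zeta(0)|^r<\infty$. Then $\|\sum_jw_j\zeta(j)\|_r\le C(\sum_j|w_j|^\alpha)^{1/\alpha}$ for all summable real sequences $(w_j)$.
\end{prop}

\noi{\it Proof.} (a) The weights tend to $0$ uniformly, since $N^{-1}|g_N(j/N)|^\alpha\le\int_{j/N}^{(j+1)/N}\bar g^\alpha$. By \eqref{cf}, the sum has characteristic function $\exp\{-\int\psi(ug_N(y))\d y+o(1)\}$, and dominated convergence applies.

(b) Assume $\sum_j|w_j|^\alpha=1$ and put $Q:=\sum_jw_j\zeta(j)$. For $r\ge2=\alpha$ use \eqref{ros}. For $r<\alpha$, \eqref{cf} gives $|1-\E\e^{\i uQ}|\le\sum_j|1-\phi(uw_j)|\le C|u|^\alpha$ for all $u$, so
$$
\E|Q|^r=C\int_0^\infty\frac{1-\E\cos uQ}{u^{1+r}}\,\d u\le C\int_0^\infty\frac{1\wedge u^\alpha}{u^{1+r}}\,\d u<\infty.\eqno\Box
$$

\begin{prop}\label{chain}
Let $r\ge1$, $\gamma>1/r$ and $\epsilon_N\to0$. Suppose that the random variables $U_N(i)$ satisfy
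\begin{equation}\label{inc}
\|U_N(i+n)-U_N(i)\|_r\le C(n/N)^\gamma+\epsilon_NN^{-1/r},\qquad0\le i<i+n\le N .
\end{equation}
Then for every $\varepsilon>0$,
\begin{equation}\label{equi}
\lim_{\eta\to0}\limsup_{N\to\infty}\PP\Big(\max_{|i-j|\le\eta N}|U_N(i)-U_N(j)|>\varepsilon\Big)=0 .
\end{equation}
\end{prop}

\noi{\it Proof.} An interval $(i,j]$ is a disjoint union of dyadic blocks $(ln,(l+1)n]$, $n=1,2,4,\dots$, with at most two of each length. There are at most $N/n$ blocks of length $n$ in $(0,N]$. So the $L^r$-norm of the maximum is at most
$$
2\sum_{n=2^s\le\eta N}(N/n)^{1/r}\big(C(n/N)^\gamma+\epsilon_NN^{-1/r}\big)\le C(\eta^{\gamma-1/r}+\epsilon_N).\eqno\Box
$$

If \eqref{equi} holds and the finite-dimensional distributions of $U_N([Nt])$ converge, then $U_N([Nt])$ converges in $D[0,1]$ to a continuous version of the limit (\cite{Bil}, Theorems~15.1 and~15.5).

\begin{thm}\label{main}
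Let $\zeta(j)\in D(\alpha)$, $1<\alpha\le2$, be i.i.d. Assume \eqref{b1}--\eqref{lam} and $H=d+1/\alpha>0$.

\smallskip
\noi (i) {\rm (Strong tempering.)} If $\lambda_*=\infty$, then
\begin{equation}\label{strong}
N^{-1/\alpha}\lambda_N^dS_N(t)\limfdd M_\alpha(t).
\end{equation}
(ii) {\rm (Weak tempering.)} If $\lambda_*=0$ and $H<1$, then
$$
N^{-H}S_N(t)\limfdd\Gamma(d+1)^{-1}Z^{I\!I}_{H,\alpha,0}(t).
$$
(iii) {\rm (Moderate tempering.)} If $0<\lambda_*<\infty$, then
$$
N^{-H}S_N(t)\limfdd\Gamma(d+1)^{-1}Z^{I\!I}_{H,\alpha,\lambda_*}(t).
$$
In (ii) and (iii), $\limfdd$ improves to $\DD$ if $H>1/\alpha$. In all three parts, it improves to $\DD$ if $\alpha=2$ and $\E|\zeta(0)|^p<\infty$ for some $p>2\vee(1/H)$.
\end{thm}

\begin{rem}{\rm Parts (ii) and (iii) are those of (\cite{SS}, Theorem~4.3), with functional convergence at $\alpha=2$, $H=1/2$ added. Part (i) is stated in \cite{SS} without the conditions $H>0$ and $p>1/H$. Both are automatic when $d\ge0$. The case $d<0$ is completed in the next section.}
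\end{rem}

\section{Strongly tempered process with negative memory}\label{sec4}

When $d<0$, the normalization $N^{1/\alpha}\lambda_N^{-d}$ can be so small that single innovations remain visible, as in \eqref{counter}. The following proposition says exactly when the invariance principle survives.

\begin{prop}\label{neg}
Let $\zeta(j)\in D(\alpha)$ be i.i.d. Assume \eqref{b1}, \eqref{b2} and \eqref{lam}, with $\lambda_*=\infty$ and any non-integer $d<0$.

\smallskip
\noi (a) The convergence \eqref{strong} holds if and only if
\begin{equation}\label{condA}
\kappa_N:=N^{-1}\sum_{1\le k\le1/\lambda_N}(\lambda_Nk)^{\alpha d}\to0 .
\end{equation}
(b) Let $\alpha=2$ and $p>2$. Then $N^{-1/2}\lambda_N^dS_N(t)\DD\sigma B(t)$ holds for all innovations with $\E|\zeta(0)|^p<\infty$ if and only if
\begin{equation}\label{condB}
N^{1/p-1/2}\lambda_N^d=O(1).
\end{equation}
\end{prop}

\begin{rem}{\rm Condition \eqref{condA} is automatic for $H>0$. It means $N\lambda_N/|\log\lambda_N|\to\infty$ for $H=0$, and $N\lambda_N^{\alpha|d|}\to\infty$ for $H<0$. Condition \eqref{condB} is automatic for $H\ge1/p$, but fails, for instance, when $d=-1/4$, $p=3$, $\lambda_N=N^{-4/5}$. For untempered processes, the need for higher moments under negative memory is known; see Johansen and Nielsen~\cite{JN}.}
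\end{rem}

\section{Proofs of Theorem~\ref{main} and Proposition~\ref{neg}}\label{sec5}

Write $\lambda=\lambda_N\le1$ and $a(k):=\e^{-\lambda k}b_d(k)$. Put $m:=1/\lambda$ if $\lambda_*=\infty$ and $m:=N$ otherwise. Then $m\to\infty$, $m\le N$ and $m\lambda\le C$, and in every regime the normalization is $D_N:=N^{1/\alpha}m^d$.

\medskip
\noi{\it Proof of Theorem~\ref{main}.} Collecting the coefficient of each innovation gives
$$
D_N^{-1}S_N(t)=N^{-1/\alpha}\sum_{j\in\Z}g_N(t;j/N)\zeta(j+1),
$$
where
\begin{equation}\label{g}
g_N(t;y):=m^{-d}\big(A_\lambda([Nt]-[Ny])-A_\lambda(-[Ny])\big).
\end{equation}

\noi{\it Step 1: the limit of $g_N$.} We have
\begin{equation}\label{A0}
A_0(x)\sim x^d/\Gamma(d+1)\quad(x\to\infty),\qquad\text{hence}\quad|A_0(x)|\le C(1+x)^d\quad(x>0).
\end{equation}
For $d=0$ this is \eqref{b3}. Otherwise sum \eqref{b1}, using $A_0(x)=-\sum_{k\ge x}b_d(k)$ if $d<0$.

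For $k\ge1$ put $v_k:=(k\wedge\lambda^{-1})/m$. The number $1+(k\wedge T/\lambda)$ lies between $mv_k(1\wedge T)$ and $2mv_k(1\vee T)$. Therefore
\begin{equation}\label{dom}
m^{-d}|A_0(k\wedge T/\lambda)|\le Cv_k^d(1+T^d),
\end{equation}
and $\E T^d=\Gamma(d+1)<\infty$ because $d>-1$.

Let $k/N\to x>0$. Then $v_k$ has a finite positive limit. Moreover $(k\wedge T/\lambda)/m$ tends to $T$ in (i), and to $x\wedge T/\lambda_*$ in (ii) and (iii). By \eqref{mix}, \eqref{A0}, \eqref{dom} and dominated convergence, $m^{-d}A_\lambda(k)$ tends to $\E T^d/\Gamma(d+1)=1$ and to $F_{\lambda_*}(x)/\Gamma(d+1)$, respectively. Since $A_\lambda(k)=0$ for $k\le0$, \eqref{hF} shows that for $y\ne0,t$,
\begin{equation}\label{lim}
g_N(t;y)\to\begin{cases}\1_{[0,t]}(y)&\text{in (i)},\\ \Gamma(d+1)^{-1}h_{H,\alpha,\lambda_*}(t;y)&\text{in (ii), (iii)}.\end{cases}
\end{equation}

\noi{\it Step 2: a majorant of $g_N$.} Put $\delta:=d\wedge0$ in (i), $\delta:=d$ in (ii), and $\delta:=d\wedge\frac12(1-\frac1\alpha)$ in (iii). Then $-1/\alpha<\delta<1-1/\alpha$, so
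$$
G(y):=\big(1+|y|^\delta+|1-y|^\delta\big)\1(|y|\le1)+|y|^{\delta-1}\1(y<-1)
$$
belongs to $L^\alpha(\R)$. We first check that
\begin{equation}\label{pow}
\frac{|A_\lambda(k)|}{m^d}\le C\Big(\frac kN\Big)^\delta\quad(1\le k\le3N),\qquad
\frac{k|a(k)|}{m^d}\le C\Big(\frac kN\Big)^\delta\quad(k\ge1).
\end{equation}
Both left-hand sides are at most $Cv_k^d$: the first by \eqref{mix} and \eqref{dom}, the second because $k^d\e^{-\lambda k}\le C(k\wedge\lambda^{-1})^d$. For $d>0$ this proves \eqref{pow}, as $v_k\le1$ in (i), $v_k\le k/N$ in (ii), and $v_k\le C\wedge(k/N)$ in (iii). For $d\le0$ we have $\delta=d$. Then the first bound holds because $v_k\ge ck/N$ for $k\le3N$, and the second because $k|a(k)|\le Ck^d$ and $m\le N$.

We claim that \eqref{pow} implies
\begin{equation}\label{maj}
|g_N(t;y)|\le Ct^\delta G(y/t),\qquad0<t\le1,\quad y\ne0,t .
\end{equation}
The left side vanishes if $t<1/N$ or $y>t$, so let $t\ge1/N$. If $y<-t$, then $g_N(t;y)$ is a sum of $[Nt]$ terms $m^{-d}a(k)$ with $k\ge N|y|$, whence $|g_N(t;y)|\le Ct|y|^{\delta-1}$. If $|y|\le t$, consider either argument $k=[Ns]-[Ny]$, $s\in\{0,t\}$, in \eqref{g}. When $k\ge1$ it satisfies $|s-y|/2\le k/N\le3t$, so $m^{-d}|A_\lambda(k)|\le C(|s-y|^\delta+t^\delta)$. This proves \eqref{maj}.

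\smallskip
\noi{\it Step 3: conclusion.} By \eqref{lim} and \eqref{maj}, Proposition~\ref{sums}(a) applies to every finite linear combination of the functions $g_N(t;\cdot)$. This gives the finite-dimensional convergence in (i)--(iii).

Next, put $U_N(n):=D_N^{-1}S_N(n/N)$ and $\gamma:=\delta+1/\alpha\in(0,1)$. For $r$ as in Proposition~\ref{sums}(b), stationarity and \eqref{maj} give
$$
\|U_N(i+n)-U_N(i)\|_r=\|U_N(n)\|_r\le C\Big(\int|g_N(n/N;y)|^\alpha\d y\Big)^{1/\alpha}\le C(n/N)^\gamma .
$$
By Proposition~\ref{chain}, it remains to find such an $r$ with $r>1/\gamma$. If $H>1/\alpha$ in (ii) or (iii), then $\delta>0$, and we take $r\in(1/\gamma,\alpha)$. If $\alpha=2$ and $p>2\vee(1/H)$, we take $r=p$, since $\gamma\ge H\wedge\frac12$. \hfill$\Box$

\bigskip
\noi{\it Proof of Proposition~\ref{neg}.} We use the Beveridge--Nelson decomposition, as in Phillips and Solo~\cite{PS}. Put $R(k):=\sum_{i>k}a(i)$ for $k\ge0$, $R(k):=0$ for $k<0$, and $Y(n):=\sum_kR(k)\zeta(n-k)$. Then $X_{d,\lambda}(n)=A_\lambda(\infty)\zeta(n)+Y(n-1)-Y(n)$, so
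\begin{equation}\label{BN}
\frac{S_N(t)}{D_N}=\lambda^dA_\lambda(\infty)\,N^{-1/\alpha}\sum_{j=1}^{[Nt]}\zeta(j)+\frac{Y(0)-Y([Nt])}{D_N}.
\end{equation}

Here $\lambda^dA_\lambda(\infty)\to1$. Indeed, let $J:=[-d]$ and $\rho(u):=\e^{-u}-\sum_{j=0}^J(-u)^j/j!$. By \eqref{b2} and \eqref{b1},
$$
\lambda^dA_\lambda(\infty)=\lambda^d\sum_{k\ge1}b_d(k)\rho(\lambda k)\to\frac1{\Gamma(d)}\int_0^\infty u^{d-1}\rho(u)\d u=1 .
$$
The Riemann sums converge because $|u^{d-1}\rho(u)|$ has the decreasing integrable majorant $C(u^{d+J}\wedge u^{d+J-1})$. The integral is evaluated by $J+1$ integrations by parts.

Let $L:=[1/\lambda]=o(N)$, so that $\sum_{k=1}^Lk^{\alpha d}=\kappa_ND_N^\alpha$. By \eqref{b1},
\begin{equation}\label{R}
|R(k)|\le C(1+k)^d\e^{-\lambda k},\qquad k\ge0 .
\end{equation}
Also $b_d$ is eventually of one sign, so $|R(k)|\ge\sum_{k<i\le2k}|a(i)|\ge ck^d$ for $k_0\le k\le L$, with $k_0$ fixed. Consequently
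\begin{equation}\label{Rsum}
c\kappa_N\le\sum_{k=0}^L\Big|\frac{R(k)}{D_N}\Big|^\alpha\le C\kappa_N,\qquad
\sum_{k>L}\Big|\frac{R(k)}{D_N}\Big|^\alpha\le\frac C{N\lambda}\to0 .
\end{equation}

\noi(a) {\it Sufficiency.} If $\kappa_N\to0$, then $\E|Y(n)|=\E|Y(0)|=o(D_N)$ by \eqref{Rsum} and Proposition~\ref{sums}(b). So \eqref{BN} gives \eqref{strong}.

\smallskip
{\it Necessity.} For $0\le k<N$, the coefficient of $\zeta(N-k)$ in $S_N(1)$ is $A_\lambda(\infty)-R(k)$. Let $V_N$ and $W_N$ be the contributions to $S_N(1)/D_N$ of $0\le k\le L$ and of $L<k<N$. By \eqref{Rsum} and Proposition~\ref{sums}(b), $W_N\limd M_\alpha(1)$. By independence,
$$
|\E\e^{\i uS_N(1)/D_N}|\le|\E\e^{\i uV_N}|\,|\E\e^{\i uW_N}| .
$$
So \eqref{strong} forces $|\E\e^{\i uV_N}|\to1$ locally uniformly in $u$. By \eqref{cf}, there is $u_0>0$ with $|\phi(u)|\le\e^{-c|u|^\alpha}$ for $|u|\le u_0$. Let $\nu_N$ be the $\ell^\alpha$-norm of the coefficients of $V_N$. At $u=u_0/(1\vee\nu_N)$ we get $|\E\e^{\i uV_N}|\le\exp\{-cu_0^\alpha(1\wedge\nu_N)^\alpha\}$, whence $\nu_N\to0$. Since $(L+1)|A_\lambda(\infty)/D_N|^\alpha\to0$, the triangle inequality and \eqref{Rsum} give $\kappa_N\to0$.

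\medskip
\noi(b) {\it Sufficiency.} Condition \eqref{condB} reads $N^{1/p}=O(D_N)$. Theorem~\ref{main} covers $H>1/p$, so assume $d\le d':=1/p-1/2$. Then $\kappa_ND_N^2\le CL^{2/p}=o(D_N^2)$, and (a) gives \eqref{strong}. The first term in \eqref{BN} satisfies \eqref{inc} with $r=p$, $\gamma=1/2$. It thus suffices to prove \eqref{equi} for $N^{-1/p}Y(n)$.

Define $Y'$ like $Y$, with $\zeta'(j):=\zeta(j)\1(|\zeta(j)|^p\le N+|j|)$ in place of $\zeta(j)$. Let $\theta_N:=\E|\zeta(0)|^p\1(|\zeta(0)|^p>N)\to0$. Then
$$
\textstyle\sum_j\PP(\zeta'(j)\ne\zeta(j))\le2\theta_N,\qquad|\E Y'(n)|\le\theta_NN^{1/p-1}\sum_k|R(k)|\le C\theta_NN^{1/p}.
$$
So we may replace $N^{-1/p}Y$ by $U_N:=N^{-1/p}(Y'-\E Y')$. We bound its increments by \eqref{ros}, with a fixed $r>p\vee(1/|d|)$. For the variance term, \eqref{b1} and \eqref{R} give
$$
\sum_k|R(k)-R(k-n)|^2\le C\sum_{k=0}^{2n}(1+k)^{2d'}+Cn^2\sum_{k>2n}k^{2d'-2}\le Cn^{2/p}.
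$$
For the other term, $\E|\zeta(0)|^r\1(|\zeta(0)|^p\le x)=o(x^{r/p-1})$ as $x\to\infty$, by dominated convergence. For $0\le n\le N$ and $k\ge0$ we have $N\le N+|n-k|\le2N\e^{\lambda k}$, because $N\lambda\ge1$. Hence by \eqref{R}, uniformly in these $n$,
$$
\sum_k|R(k)|^r\,\E|\zeta'(n-k)|^r\le o(N^{r/p-1})\sum_{k\ge0}(1+k)^{dr}=o(N^{r/p-1}).
$$
Thus $U_N$ satisfies \eqref{inc} with $\gamma=1/p>1/r$, and Proposition~\ref{chain} applies.

\smallskip
{\it Necessity.} If \eqref{condB} fails, choose $N_i\ge4^i$ with $D_{N_i}^p\le2^{-i}N_i$, $i\ge1$. Let the law of $\zeta(0)$ put mass $1/N_i$ at each of $\pm D_{N_i}$, and the remaining mass at $0$. Then $\E\zeta(0)=0$ and $\E|\zeta(0)|^p\le2$.

Let $l$ be the first index with $b_d(l)\ne0$, and let $N=N_i$. Given $\zeta(j)$, $j<n-l$, the event $|X_{d,\lambda}(n)|<|a(l)|D_N$ confines $\zeta(n-l)$ to an open interval of length $2D_N$. This interval misses one of the points $\pm D_N$. Successive conditioning yields
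$$
\PP\Big(\max_{1\le n\le N}|X_{d,\lambda}(n)|<|a(l)|D_N\Big)\le(1-1/N)^N\le\e^{-1}.
$$
Since $a(l)\to b_d(l)\ne0$, the largest jump of $S_N/D_N$ does not tend to $0$ in probability. So $S_N/D_N$ cannot converge in $D[0,1]$ to a continuous process. \hfill$\Box$

\end{document}
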